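\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\sort}{\operatorname{SORT}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\heading}[1]{\medskip\begin{center}\sc #1\end{center}\medskip}

\begin{document}

\title[Admissible orders for modified jeu de taquin]
{The admissible orders for modified jeu de taquin on shifted and ordinary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer proved that modified jeu de taquin, performed row by row, maps the same
number of fillings of a shifted Ferrers diagram to each shifted standard tableau.
She suggested that the rowwise order is the only order of the cells that works in
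the shifted case. We prove that it is indeed the only one that works for all
shifted shapes. We also weight each filling by the diagonals on which its slides
end, and we determine for every single shape, shifted or ordinary, all orders for
which the fibres have equal weight. The common weight is a multivariate hook
product. This contains the theorems of Fischer and of Novelli, Pak and
Stoyanovskii, with a short proof, and it shows that the columnwise order works for
all shifted shapes with at most three rows.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition of $n$ with $r$ positive
parts. Its {\it ordinary Ferrers diagram} consists of the cells $(i,j)$ with
$1\le j\le\lambda_i$, where $i$ is the row and $j$ is the column. If the parts are
distinct, its {\it shifted Ferrers diagram} consists of the cells $(i,j)$ with
$i\le j\le\lambda_i+i-1$. A {\it shape} is a diagram of either kind, and we denote
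it by $\lambda$ as well. A {\it tabloid} is a bijective filling of $\lambda$ with
$1,\dots,n$. It is a {\it standard tableau} if its rows and columns increase.

The {\it hook} of a cell $\rho=(i,j)$ consists of $\rho$, the cells to its right in
row $i$ and the cells below it in column $j$. In a shifted shape it also contains
row $j+1$, if there is such a row. Its size is the {\it hook-length} $h_\rho$.

\begin{theo}[\cite{frt},\cite{thrall}]
An ordinary or shifted shape $\lambda$ with $n$ cells has
$n!/\prod_{\rho\in\lambda}h_\rho$ standard tableaux.
\end{theo}

Novelli, Pak and Stoyanovskii \cite{NPS} explained the ordinary formula by a sorting
procedure. They perform jeu de taquin with the entries of a tabloid, column by
column, and show that every standard tableau is the output for exactly
$\prod_\rho h_\rho$ tabloids. Fischer \cite[Theorem~2]{fischer} proved the same for
shifted shapes, with the entries taken row by row. She reported that the columnwise
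order fails for the shifted shape $(4,3,2,1)$, suggested that her order is the only
admissible one in the shifted case, and asked for a shorter proof of her theorem.

The procedure makes sense for any order of the cells that is given by a standard
tableau, and Fischer \cite{sym} showed that the size of a fibre is symmetric in the
order and the output. For ordinary shapes, general orders were studied by Neumann
and Sulzgruber \cite{NS} and by Neumann \cite{neumann}. There the argument of
\cite{NPS} is known to extend to orders that mix whole rows and whole columns.
Riegler and Neumann \cite{RN} considered the procedure on posets and decided for
which double-tailed diamonds its output is uniform. We know of no earlier converse
to the theorems of \cite{NPS} and \cite{fischer}.

\medskip

In this paper we prove two converses. Theorem~\ref{main} refines the size of a fibre
to a polynomial and lists, for each shape, the orders for which this polynomial does
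not depend on the output. Theorem~\ref{unique} concerns the plain sizes and confirms
Fischer's suggestion for orders that are to serve for all shapes. Along the way we
obtain a short, non-bijective proof of her theorem.

\section{Modified jeu de taquin}
\label{jeu}

In this section we describe the sorting procedure and state our results.

\medskip

{\bf Notation.}
Cells are partially ordered componentwise. Two cells are {\it neighbours} if they
share an edge. The {\it content} of $(i,j)$ is $j-i$. If $\mu\subseteq\nu$ are
shapes of the same kind, a {\it word} of shape $\nu/\mu$ is a list of the cells of
$\nu\setminus\mu$ in which smaller cells precede greater cells. The shapes $\mu$ and
$\nu$ are part of the data, even if the word is empty. We identify a standard
tableau with the word that lists its cells by increasing entries.

\medskip

{\bf Sorting with respect to an order.}
To perform {\it jeu de taquin} with an entry, compare it with the entries
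immediately to its right and immediately below it. As long as one of these is
smaller, exchange it with the least of them. The cell in which it stops is its
{\it endcell}.

An {\it order} on $\lambda$ is a word $P=\rho_1\rho_2\cdots\rho_n$ of shape
$\lambda$. Given a tabloid $T$, perform jeu de taquin with the entries in
$\rho_n,\rho_{n-1},\dots,\rho_1$, in this sequence. The result is a standard tableau
$\sort_P(T)$. Thus the cells listed first are treated last. We call $P$
{\it admissible} if all fibres of $\sort_P$ have the same size. Fischer's order is
the {\it rowwise order} $R$, which lists the rows from top to bottom.

\medskip

{\bf Weights.}
Give a cell $\rho$ of content $c$ the weight $x(\rho)=x_c$, where the $x_c$ are
indeterminates. There is one exception: in a shifted shape the cells $(i,i)$ with
$i$ even have a further indeterminate $x_0'$ as their weight. Let $h_\rho(x)$ be the
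sum of the weights of the cells in the hook of $\rho$, and set
$h_\lambda(x)=\prod_{\rho\in\lambda}h_\rho(x)$. Such weights are familiar from
coloured hook formulas \cite{nakada,okada,konv}.

Let $\wt_P(T)$ be the product of the weights of the $n$ endcells that occur while
$T$ is sorted. For a standard tableau $Q$ set
$$
A(P,Q)=\sum_{T:\ \sort_P(T)=Q}\wt_P(T).
$$
We call $P$ {\it strongly admissible} if this polynomial does not depend on $Q$.
Setting all weights equal to $1$ shows that such an order is admissible.

\begin{ex}
Take the shifted shape $(3,2,1)$ and the columnwise order
$P=(1,1)(1,2)(2,2)(1,3)(2,3)(3,3)$. Then
$$
T=\begin{array}{ccc}4&6&2\\&5&3\\&&1\end{array}
\qquad\text{gives}\qquad
\sort_P(T)=\begin{array}{ccc}1&2&3\\&4&5\\&&6\end{array}.
$$
The endcell of $2$ is $(2,3)$, that of $4$ is $(2,2)$, and all other endcells are
$(3,3)$. Hence $\wt_P(T)=x_0^4x_0'x_1$.
\end{ex}

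{\bf Line orders.}
Call two cells {\it independent} if no cell of $\lambda$ is greater than or equal to
both. Two orders are {\it equivalent} if they differ by a sequence of exchanges of
consecutive independent cells. Slides that start in independent cells involve
disjoint parts of the tabloid. So equivalent orders have the same maps $\sort_P$ and
$\wt_P$.

We define {\it line orders} recursively, beginning with the empty word. A line order
on a nonempty shape $\lambda$ consists of one of the following {\it initial blocks},
followed by a line order on the remaining cells:
\begin{enumerate}
\item the first row;
\item the first column, if $\lambda$ is ordinary;
\item the cells $(1,1),(1,2),(2,2)$, if $\lambda$ is shifted and has two or three
rows.
\end{enumerate}
In the first two cases the remaining cells form a translated shape of the same kind
as $\lambda$. In the third case they form a translated {\it ordinary} shape. In all
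cases their weights are those of that shape, up to a renaming of the variables.

\medskip

We can now state our main theorem.

\begin{theo}
\label{main}
Let $P$ be an order on a shifted or ordinary shape $\lambda$. Then $P$ is strongly
admissible if and only if it is equivalent to a line order. In this case
$$
A(P,Q)=\prod_{\rho\in\lambda}h_\rho(x)
$$
for every standard tableau $Q$ of shape $\lambda$.
\end{theo}

Fischer's theorem is the displayed formula for $P=R$, with all weights equal to $1$.

\begin{cor}
Sorting a uniformly random tabloid with respect to a line order yields a uniformly
random standard tableau, which is independent of the weight of the tabloid. In
particular this holds for the columnwise order on every shifted shape with at most
three rows.
\end{cor}

The weights are natural for the following reason. The bijections of \cite{NPS} and
\cite{fischer} store the endcells in a hook tabloid, which selects one cell from
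each hook, and they move the stored cells only along diagonals. So for those two
orders the formula of Theorem~\ref{main}, with $x_0'=x_0$, is implicit in the
bijections. The theorem determines exactly when $\sort_P$ extends to a bijection
onto the pairs of a standard tableau and a hook tabloid such that the selected cells
have the same weights as the endcells.

\medskip

{\bf Universal orders.}
A {\it universal order} is a total order, extending the partial order, on all cells
$(i,j)$ with $1\le i\le j$ in the shifted case, and on all cells with $i,j\ge1$ in
the ordinary case. It is {\it admissible} if its restriction to every shape is
admissible. No weights are involved here.

\begin{theo}
\label{unique}
In the shifted case the rowwise order is the only admissible universal order. In the
ordinary case a universal order is admissible if and only if it arises by listing,
again and again, either the first row or the first column of the cells not yet
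listed.
\end{theo}

One question is left open. We do not know whether an admissible order on a single
shape must be strongly admissible, that is, whether Theorem~\ref{main} also
classifies the orders whose fibres merely have equal size.

\medskip

In Section~\ref{words} we translate jeu de taquin into operations on words. In
Section~\ref{example} we apply them to the shifted shape $(4,3,2,1)$.
Sections~\ref{proof} and~\ref{proof2} contain the proofs of Theorems~\ref{main}
and~\ref{unique}.

\section{Jeu de taquin on words}
\label{words}

We define $A(P,Q)$ in the same way for words $P,Q$ of a common skew shape, with
value $1$ for empty words. We extend $A$ bilinearly, and all operations on words
linearly, to formal linear combinations of words.

\medskip

{\bf Inserting a cell.}
Let $t_k$ exchange the $k$-th and the $(k+1)$-st letter of a word, unless they are
neighbours, in which case it does nothing. This is an involution on the words of a
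given shape. For a word $\rho S$ with first letter $\rho$ and for $0\le k\le|S|$, set
$$
I_k(\rho S)=t_k\cdots t_2t_1(\rho S),
$$
and let $e_k$ be the $(k+1)$-st letter of this word. We think of a letter travelling
to the right. When it meets a neighbour it stops, and the neighbour travels on. Let
$J(\rho S)$ be $I_{|S|}(\rho S)$ without its last letter.

Suppose that the sorted part of a tabloid has the word $S$, and that the entry in
the next cell $\rho$ exceeds exactly $k$ entries of this part. Then jeu de taquin
produces the word $I_k(\rho S)$, and the endcell is $e_k$. Indeed, jeu de taquin
amounts to going through the $k$ smaller entries in increasing order and exchanging
the moving entry with each one that is its neighbour at that moment. This is the
usual description of promotion by involutions, see \cite{stanley}. Note that a
tabloid is the same as an arbitrary choice of $k$ at every step.

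\medskip

{\bf Reverse jeu de taquin.}
Let $W=w_1\cdots w_m$ be a word and $\rho$ a minimal cell of its shape. Set
$$
\partial_\rho W=\sum x(w_{k+1})\,S,
$$
where the sum is over all $0\le k<m$ for which $t_1t_2\cdots t_kW$ has the form
$\rho S$. The last step of the sorting procedure gives
\begin{equation}
\label{adj}
A(\rho P,Q)=A(P,\partial_\rho Q).
\end{equation}
By considering the effect of $t_1$ we obtain
\begin{equation}
\label{rec}
\partial_\rho(\sigma W)=\sigma\,\partial_\rho W\quad(\sigma\ne\rho),\qquad
\partial_\rho(\rho W)=x(\rho)W+\sum_\tau\tau\,\partial_\tau W,
\end{equation}
where $\tau$ runs over the neighbours of $\rho$ that are minimal in the shape of $W$.

The following is a weighted form of Fischer's symmetry theorem \cite{sym}.

\begin{lem}
\label{symm}
We have $A(P,Q)=A(Q,P)$.
\end{lem}

{\it Proof.}
By \eqref{adj}, \eqref{rec} and induction on the number of cells,
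\begin{align*}
A(\rho P,\sigma Q)&=A(\partial_\sigma P,\partial_\rho Q)\qquad(\sigma\neq\rho),\\
A(\rho P,\rho Q)&=x(\rho)A(P,Q)+\sum_\tau A(\partial_\tau P,\partial_\tau Q).
\end{align*}
By induction again, both right-hand sides are symmetric in the two words.
\qed

\section{An example}
\label{example}

The following computation is needed for Theorem~\ref{unique}. It includes Fischer's
observation on the columnwise order.

\begin{lem}
\label{four}
No order on the shifted shape $(4,3,2,1)$ that begins with $(1,1)(1,2)(2,2)$ is
admissible.
\end{lem}

{\it Proof.}
All weights are $1$. We write a word as the sequence of the rows of its letters, and
$\partial_i$ for $\partial_\rho$ if $\rho$ is the first remaining cell of row $i$.
Every word ends with $34$, and we abbreviate $w34$ to $[w]$. For $Q=[11211223]$ the
definition gives
\begin{align*}
\partial_1Q&=3[1211223]+2[1121223]+2[1122123]+3[1122132],\\
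\partial_1^2Q&=15[112223]+3[112232]+10[121223]+10[122123]+15[122132]\\
&\qquad+8[211223]+8[212123]+12[212132]+9[212312],\\
\partial_2\partial_1^2Q&=6\big(12[11223]+9[11232]+8[12123]+12[12132]+9[12312]\big),\\
V:=\partial_1\partial_2\partial_1^2Q&=6\big(76[1223]+66[1232]+67[2123]+78[2132]+63[2312]\big),\\
\partial_1V&=6\big(444[223]+396[232]\big),\\
\partial_2V&=6\big(417[123]+438[132]+405[312]\big).
\end{align*}
On the words $[223],[232]$ and on the words $[123],[132],[312]$ the matrices of $A$
are
$$
\begin{pmatrix}66&54\\54&66\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}12&36&72\\36&60&24\\72&24&24\end{pmatrix}.
$$
By \eqref{adj}, the five orders in question have the following fibres over $Q$:
$$
\begin{array}{c|ccccc}
P&[11211223]&[11211232]&[11212123]&[11212132]&[11212312]\\ \hline
A(P,Q)&304128&300672&299592&306072&301536
\end{array}
$$
There are $12$ standard tableaux, and none of these numbers equals $10!/12=302400$.
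\qed

\section{The Proof of Theorem~\ref{main}}
\label{proof}

By Lemma~\ref{symm} we may exchange the roles of the order and the output. In the
first half of the proof we therefore sort with respect to an arbitrary order and ask
when the smallest entries end up in the first row.

\heading{5.1. The main lemmas I}

{\bf Partial tabloids.}
A {\it partial tabloid} of shape $\lambda/\mu$ has the entries $1,\dots,k$ in
distinct cells, for some $k\ge0$, and $\infty$ in all other cells. We sort it as
before, never exchanging two entries $\infty$. Its weight is the product of the
weights of the endcells of its finite entries. For an order $P$ on $\lambda/\mu$ and
a word $S$ of shape $\nu/\mu$, let $N(P,S)$ be the total weight of the partial
tabloids whose finite entries are sorted to $S$.

The next lemma rests on the familiar fact that large entries do not influence small
ones, compare the Invariance Lemma of \cite{sulz}.

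\begin{lem}
\label{split}
Let $S$ have shape $\nu/\mu$, where $\nu\subseteq\lambda$.
\begin{enumerate}
\item Let $W$ be a word of shape $\lambda/\nu$ such that $A(P',W)$ has the same value
$h$ for all orders $P'$ on $\lambda/\nu$. Then $A(P,SW)=N(P,S)\,h$.
\item We have
$\sum_\rho N(P,S\rho)=N(P,S)\sum_{\sigma\in\lambda/\nu}x(\sigma)$, where $\rho$ runs
over the minimal cells of $\lambda/\nu$.
\end{enumerate}
\end{lem}

{\it Proof.}
Fix a partial tabloid that is sorted to $S$. An entry $\infty$ never leaves its
endcell, and these endcells, listed from the latest to the earliest, form an order
$P'$ on $\lambda/\nu$. Now replace the entries $\infty$ by distinct large numbers.
The small entries move as before. Each large entry first moves to the endcell of the
$\infty$ it replaces, and from there it continues among the large entries. So the
large entries are sorted with respect to $P'$, and as the replacement varies, every
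tabloid of shape $\lambda/\nu$ is sorted once. This proves (1). If we replace only
one $\infty$, by $|S|+1$, then its endcell runs once through $\lambda/\nu$. This
proves (2).
\qed

\medskip

{\bf Harmonic functions.}
For a function $f$ on words set
$$
\Delta f(\rho S)=\sum_{k=0}^{|S|}x(e_k)\,f(I_k(\rho S))+f(J(\rho S))-f(S).
$$
We call $f$ {\it harmonic} if $\Delta f=0$. The entry in the cell treated last is
either finite or $\infty$, and therefore
$$
\sum_SN(\rho P,S)f(S)=\sum_SN(P,S)\big(f(S)+\Delta f(\rho S)\big).
$$
By induction, a harmonic function satisfies
\begin{equation}
\label{mean}
\sum_SN(P,S)f(S)=f(\emptyset_\lambda)
\end{equation}
for every order $P$ on $\lambda$, where $\emptyset_\lambda$ is the empty word of
shape $\lambda/\lambda$.

To construct such functions, choose $a_c$ with $a_{c+1}-a_c=x_c$. In the shifted case
we require $a_0+a_1=x_0'$ in addition. For a cell $\rho$ of content $c$ set
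$\alpha(\rho)=a_c$ and $\beta(\rho)=a_{c+1}$, except that
$\alpha(i,i)=(-1)^{i-1}a_0$ in the shifted case. Then
$x(\rho)=\beta(\rho)-\alpha(\rho)$ for all cells. Call a word {\it increasing} or
{\it decreasing} if its sequence of contents is strictly so. For $S$ of shape
$\nu/\mu$ set
$$
f(S)=\frac{\prod_{\rho\in\mu}(z-\alpha(\rho))}{\prod_{\rho\in\nu}(z-\beta(\rho))}
\ \text{ if $S$ is increasing},\qquad
g(S)=\frac{\prod_{\rho\in\mu}(z+\beta(\rho))}{\prod_{\rho\in\nu}(z+\alpha(\rho))}
\ \text{ if $S$ is decreasing}.
$$
Here $z$ is a new indeterminate, and $f$ and $g$ vanish on all other words.

In this subsection we write words as sequences of contents. We use two facts.
\begin{itemize}
\item[(a)] Consecutive letters are neighbours if and only if their contents differ
by $1$.
\item[(b)] Between two letters $c$ there is a letter $c+1$. There is also a letter
$c-1$ between them, unless the shape is shifted and $c=0$.
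\end{itemize}
Both hold because cells whose contents differ by at most $1$ are comparable, and all
cells between them in the partial order occur between them in the word.

\begin{lem}
\label{defect}
In the ordinary case $f$ and $g$ are harmonic. In the shifted case $\Delta f$ and
$\Delta g$ vanish except that
$$
\Delta f(0\,1\,0\,M)=f(0\,1\,M),\qquad \Delta g(0\,L\,1\,0)=-g(L\,1\,0),
$$
where $M$ is increasing, $L$ is decreasing, and all letters of $L$ and $M$ are at
least $2$.
\end{lem}

{\it Proof.}
Let $\rho$ have content $c$, and write $I_k=I_k(\rho S)$ and $J=J(\rho S)$. We
consider $f$ first. If $S$ is increasing, then it does not contain $c$, by (b).

\smallskip

{\it Case 1. $S$ is increasing and contains $c-1$.}
The letter $c$ travels until it meets $c-1$, which then travels to the end. In every
$I_k$ the letter $c$ precedes $c-1$, so $f(I_k)=0$. The word $J$ is $S$ with $c-1$
replaced by $c$. It is increasing, and
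$$
f(J)=\frac{z-\beta(e_{|S|})}{z-\alpha(\rho)}f(S)=\frac{z-a_c}{z-a_c}f(S)=f(S).
$$

{\it Case 2. $S$ is increasing and does not contain $c-1$.}
Let $d\ge c$ be maximal such that $S$ contains $c+1,\dots,d$. The letter $c$ passes
the smaller letters, the next $d-c$ steps change nothing, and then $d$ travels to the
end. So $I_k$ is increasing for exactly $d-c+1$ values of $k$. The corresponding
$e_k$ have contents $c,\dots,d$ and total weight $a_{d+1}-\alpha(\rho)$. The word $J$
is increasing as well. Hence
$$
\Delta f(\rho S)=\left(\frac{a_{d+1}-\alpha(\rho)}{z-\alpha(\rho)}
+\frac{z-a_{d+1}}{z-\alpha(\rho)}-1\right)f(S)=0.
$$

{\it Case 3. $S$ is not increasing.}
If a letter of an increasing word travels to the left, the effect is that the first
letter of its run of consecutive contents moves to the front. The remaining word is
increasing. Therefore no $I_k$ is increasing, and $\Delta f(\rho S)=f(J)$.

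Suppose that $J$ is increasing, and let the last letter $d$ of $I_{|S|}=Jd$ travel
back. It passes the letters greater than $d+1$. If $J$ did not contain $d+1$, then by
(b) it would not contain $d$, and we would have reached an increasing $I_k$. So $d$
stops behind $d+1$, which travels on. If $J$ did not contain $d$, then $S$ would be
$J$ with $d+1$ replaced by $d$, and hence increasing. So we have reached three
consecutive letters $d,d+1,d$. By (b) the shape is shifted and $d=0$. Thus
$\rho S=010M$ and $J=01M$. Conversely, $\rho S=010M$ gives $J=01M$.

\smallskip

For $g$ we repeat the three cases with the order of the contents reversed and with
$(\alpha,\beta)$ replaced by $(-\beta,-\alpha)$. Only the appeals to (b) change. In
Case~3 a decreasing $J$ never contains $d$, as no letter $d+1$ would follow it, and
so no exception arises there. On the other hand, a decreasing $S$ may now contain
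$c$. By (b) this happens only if the shape is shifted and $\rho S=0L10$. Then neither
the $I_k$ nor $J=L01$ are decreasing, and $\Delta g(\rho S)=-g(S)$.
\qed

\medskip

The two exceptions cancel each other in the following sense.

\begin{lem}
\label{harm}
In the shifted case the function $F(S)=\sum_{S=S_1S_2}g(S_1)f(S_2)$ is harmonic. Here
the factors $S_1$ and $S_2$ may be empty.
\end{lem}

{\it Proof.}
For a factorization $S=S_1S_2$ write $I_{|S_1|}(\rho S_1)=J(\rho S_1)\,e$. Then
$$
I_k(\rho S)=I_k(\rho S_1)\,S_2\quad(k\le|S_1|),\qquad
I_{|S_1|+k}(\rho S)=J(\rho S_1)\,I_k(eS_2),
$$
and $J(\rho S)=J(\rho S_1)J(eS_2)$. Each factorization of a word $I_k(\rho S)$ occurs
exactly once in the display, on the left or on the right according as the
$(k+1)$-st letter lies in its first or its second factor. Adding and subtracting
$g(J(\rho S_1))f(S_2)$, we obtain
$$
\Delta F(\rho S)=\sum_{S=S_1S_2}\Big(\Delta g(\rho S_1)\,f(S_2)
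+g(J(\rho S_1))\,\Delta f(eS_2)\Big).
$$
By Lemma~\ref{defect} and (b), the first product is nonzero only if $\rho S_1=0L10$
and $S_2=M$, with $L$ and $M$ as in that lemma. The second product is nonzero only if
$J(\rho S_1)$ is a decreasing word $L$ and $eS_2=010M$. In that case $L010M$ is a
word, so by (b) all letters of $L$ are at least $2$, and $\rho S_1=0L$. Hence
$\Delta F$ vanishes except possibly at the words $0L10M$, where it equals
$$
-g(L10)f(M)+g(L)f(01M).
$$
The letters $0,1,0$ of such a word are cells $\rho=(i,i)$, $\sigma=(i,i+1)$ and
$\tau=(i+1,i+1)$. We have $\beta(\rho)=\beta(\tau)=\alpha(\sigma)=a_1$ and
$\alpha(\tau)=-\alpha(\rho)=\pm a_0$. Therefore
\begin{align*}
\frac{g(L10)}{g(L)}&=\frac{z+\beta(\rho)}{(z+\alpha(\rho))(z+\alpha(\sigma))(z+\alpha(\tau))}
=\frac1{z^2-a_0^2},\\
\frac{f(M)}{f(01M)}&=\frac{(z-\alpha(\rho))(z-\alpha(\sigma))(z-\alpha(\tau))}{z-\beta(\tau)}
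=z^2-a_0^2,
\end{align*}
and the two terms cancel.
\qed

\heading{5.2. Line orders are strongly admissible}

Let $R_k$ be the word $(1,1)(1,2)\cdots(1,k)$.

\medskip

{\bf Claim 1.} For every $k$ the polynomial $N(P,R_k)$ is the same for all orders $P$
on $\lambda$. Moreover $N(P,R_{\lambda_1})=\prod_{j=1}^{\lambda_1}h_{(1,j)}(x)$.

\smallskip

{\it Proof.}
Among the words with empty inner shape, the $R_k$ are the only ones on which $f$ (in
the ordinary case) or $F$ (in the shifted case) is nonzero. In the ordinary case
\eqref{mean} therefore reads
\begin{equation}
\label{gf1}
\sum_{k=0}^{\lambda_1}\frac{N(P,R_k)}{(z-a_1)\cdots(z-a_k)}
=\prod_{i=1}^r\frac{z-a_{1-i}}{z-a_{\lambda_i-i+1}}.
\end{equation}
In the shifted case the factorizations of $R_k$ with $|S_1|\le1$ contribute to
$F(R_k)$, and we get
\begin{equation}
\label{gf2}
1+\frac{2z}{z+a_0}\sum_{k=1}^{\lambda_1}\frac{N(P,R_k)}{(z-a_1)\cdots(z-a_k)}
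=\frac{z-\alpha(r,r)}{z+a_0}\prod_{i=1}^r\frac{z+a_{\lambda_i}}{z-a_{\lambda_i}}.
\end{equation}
The right-hand sides do not involve $P$, and the functions
$1/((z-a_1)\cdots(z-a_k))$ are linearly independent. This proves the first assertion.

Now take residues at $z=y:=a_{\lambda_1}$. From \eqref{gf1} we obtain
$$
N(P,R_{\lambda_1})=\prod_{c=1-r}^{\lambda_1-1}(y-a_c)\Big/\prod_{i=2}^r(y-a_{\lambda_i-i+1}).
$$
If the lowest cell of column $j$ has content $c$, then $h_{(1,j)}(x)=y-a_c$. A walk
along the rim shows that these contents are the integers from $1-r$ to $\lambda_1-1$
other than the $\lambda_i-i+1$ with $i\ge2$. This settles the ordinary case. From
\eqref{gf2} we obtain
$$
N(P,R_{\lambda_1})=(y-\alpha(r,r))\prod_{i=2}^r(y+a_{\lambda_i})\cdot
\prod_{c=1}^{\lambda_1-1}(y-a_c)\Big/\prod_{i=2}^r(y-a_{\lambda_i}).
$$
Here $h_{(1,j)}(x)$ equals $y+a_{\lambda_{j+1}}$ for $j<r$ and $y-\alpha(r,r)$ for
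$j=r$. For $j>r$ it equals $y-a_c$ with $c$ as before, and these contents are the
integers from $1$ to $\lambda_1-1$ other than $\lambda_2,\dots,\lambda_r$.
\qed

\medskip

The right-hand sides of \eqref{gf1} and \eqref{gf2} are versions of the generating
functions of the one-row shifted Schur functions \cite{OO} and factorial Schur
$Q$-functions \cite{ivanov}.

\medskip

{\bf Claim 2.} Every line order is strongly admissible. If $P$ is strongly
admissible, then $A(P,Q)=h_\lambda(x)$ for all $Q$.

\smallskip

{\it Proof.}
For each initial block $S$, the polynomial $N(Q,S)$ does not depend on the order $Q$.
For the first row this is Claim~1, and for the first column it follows by
transposition. For $S=(1,1)(1,2)(2,2)$ it follows from Claim~1 and
Lemma~\ref{split}~(2), which gives
$$
N(Q,S)=N(Q,R_2)\sum_{\sigma\in\lambda/(2)}x(\sigma)-N(Q,R_3).
$$
Let $SW$ be a line order. By induction and Lemma~\ref{symm}, $A(Q',W)$ has a value
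$h$ that does not depend on $Q'$. By Lemmas~\ref{symm} and~\ref{split}~(1),
$$
A(SW,Q)=A(Q,SW)=N(Q,S)\,h,
$$
which does not depend on $Q$. For the rowwise order the same induction and Claim~1
give the value $h_\lambda(x)$. Hence
\begin{equation}
\label{row}
A(P,R)=A(R,P)=h_\lambda(x)\qquad\text{for every order $P$ on $\lambda$},
\end{equation}
and this implies the second assertion.
\qed

\heading{5.3. The main lemmas II}

For the converse we pass to a part of the shape by extracting a leading coefficient.
We write $P|_\mu$ and $P|_{\lambda/\mu}$ for the restrictions of an order $P$.

\begin{lem}
\label{restrict}
Let $P$ be strongly admissible on $\lambda$, let $\mu\subseteq\lambda$, and let $\xi$
be a variable that is not the weight of any cell of $\lambda/\mu$. Denote by a bar
the specialization of $\xi$ to $1$ and of all other variables to $0$, and suppose
that $\overline{h_\mu(x)}=1$. Then $\overline{A(P|_\mu,Q)}=1$ for all $Q$, and
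$A(P|_{\lambda/\mu},Q')$ does not depend on $Q'$.
\end{lem}

{\it Proof.}
Let $Q$ and $Q'$ be words of shapes $\mu$ and $\lambda/\mu$. An entry that starts in
$\lambda/\mu$ has its endcell there. So if $\xi^{|\mu|}$ divides $\wt_P(T)$, then
every entry that starts in $\mu$ has an endcell of weight $\xi$, which lies in $\mu$.
In this case no entry ever crosses the border of $\mu$. If the output is $QQ'$, it
follows that $1,\dots,|\mu|$ start in $\mu$. Conversely, if these entries start in
$\mu$, then the two parts are sorted separately. Hence the coefficient of
$\xi^{|\mu|}$ in $A(P,QQ')$ is
$$
\overline{A(P|_\mu,Q)}\cdot A(P|_{\lambda/\mu},Q').
$$
This product depends neither on $Q$ nor on $Q'$. By \eqref{row} its first factor is
$1$ when $Q$ is rowwise, and its second factor is nonzero for some $Q'$. Both
assertions follow.
\qed

\medskip

The next lemma explains why the third initial block is confined to three rows.

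\begin{lem}
\label{stair}
Let $s\ge4$ be even, and let $P$ be an order on the shifted shape $(s,s-1,\dots,1)$
that begins with $(1,1)(1,2)(2,2)$. Specialize $x_0'$ to $1$ and all other variables
to $0$. Then $A(P,Q)\ne1$ for some $Q$.
\end{lem}

{\it Proof.}
Write $\rho=(1,1)$, $\sigma=(1,2)$, $\tau=(2,2)$ and $\pi=(1,3)$. We may assume that
some tabloid has weight $1$. Keep its choices of $k$ in all steps but the last three.
They produce a word $\pi W$, because $\pi$ is the least cell other than
$\rho,\sigma,\tau$.

Set $V=\sigma\pi\tau W$ and $V^*=I_{|V|-1}(V)$. Since $\pi$ is a neighbour of
$\sigma$ but not of $\tau$, the word $V^*$ begins with $\sigma\tau$. The last three
steps insert $\tau$, $\sigma$ and $\rho$. We carry them out in two ways:
\begin{align*}
\pi W&\xrightarrow{\ k=0\ }\tau\pi W\xrightarrow{\ k=2\ }V
\xrightarrow{\ k\text{ maximal}\ }\rho V^*,\\
\pi W&\xrightarrow{\ k=1\ }\pi\tau W\xrightarrow{\ k\text{ maximal}\ }V^*
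\xrightarrow{\ k=2\ }\rho V^*.
\end{align*}
The endcells are $\tau,\tau,(s,s)$ in the first line and $\tau,(s,s),\tau$ in the
second. They all have weight $1$. Hence $A(P,\rho V^*)\ge2$.
\qed

\medskip

{\bf Two rows.}
Consider the ordinary shape $(b,b)$ with $b\ge3$. We write its words in the letters
$\U$ and $\D$, for the upper and the lower row, and we write $\partial_\U$ and
$\partial_\D$ accordingly. The shifted shape $(b+1,b)$ is this rectangle with one
more cell in front of the upper row, so its orders are the words $\U P$ with $P$ an
order on the rectangle. In both cases we number the columns of the rectangle
$1,\dots,b$ and let $u_j$ be the weight of the upper cell in column $j$. The
additional cell has weight $u_0$. We use two specializations:
\begin{itemize}
\item[(I)] all weights are $1$;
\item[(II)] the last cell of the lower row and the upper cell in column $b-1$, which
lie on the same diagonal, have weight $1$, and all other cells have weight $0$.
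\end{itemize}

\begin{lem}
\label{two}
Let $P$ be an order on the rectangle that begins with $\U^k\D$. Suppose that, after
one of these specializations, $A(P,\cdot)$ is constant on the standard tableaux of
the rectangle, or $A(\U P,\cdot)$ is constant on those of the shifted shape. Then $k$
divides $b$ in case {\rm(I)}, and $k\in\{1,b\}$ in case {\rm(II)}.
\end{lem}

{\it Proof.}
For a word $W$ with $m$ letters $\U$, let $\varphi(W)$ be the coefficient of
$\D\cdots\D$ in $\partial_\U^mW$. Let $\Theta(W)$ be the coefficient of
$\U\D\cdots\D$ in $\partial_\U^{m-1}W$, or $0$ if $m=0$. We first show that
$\Theta(P)=\Theta(R)$, where $R=\U^b\D^b$, and then we compute $\Theta$.

\smallskip

{\it Step 1.}
The words of shape $(b,b)/(b-1)$ are $W_m=\D^m\U\D^{b-m}$ for $0\le m<b$. There is a
linear combination $\vartheta$ of them with
$$
\partial_\D\vartheta=0,\qquad\partial_\U\vartheta=\gamma\,\D^b,\qquad\gamma\ne0.
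$$
In case (II) take $\vartheta=W_{b-1}$ and $\gamma=1$. In case (I) we have
$$
\partial_\D W_m=m\,\D^{m-1}\U\D^{b-m}+(b-m)\,\D^m\U\D^{b-m-1},\qquad
\partial_\U W_m=\D^b
$$
for $m\le b-2$, while $\partial_\D W_{b-1}=(b-1)\D^{b-2}\U\D$ and
$\partial_\U W_{b-1}=2\D^b$. So we may take
$\vartheta=\sum_{m=0}^{b-1}(-1)^m\binom bmW_m$ and $\gamma=(-1)^{b-1}(b+1)$.

By \eqref{adj}, $A(W_m,\vartheta)=0$ for $m\ge1$, and
$\kappa:=A(W_0,\vartheta)=\gamma A(\D^b,\D^b)$ is nonzero. Set
$\theta=\U^{b-1}\vartheta$. By \eqref{adj} and Lemma~\ref{symm},
\begin{equation}
\label{test1}
A(P,\theta)=A(\partial_\U^{b-1}P,\vartheta)=\kappa\,\Theta(P).
\end{equation}
Since $\partial_\D(\U^{b-2}\vartheta)=0$, the rule \eqref{rec} gives
$\U\,\partial_\U\theta=(u_1+\dots+u_{b-1})\theta+\gamma R$. In the shifted shape we
therefore have, by \eqref{row},
\begin{equation}
\label{test2}
A(\U P,\U\theta)=A(P,u_0\theta+\U\,\partial_\U\theta)
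=(u_0+\dots+u_{b-1})\,\kappa\,\Theta(P)+\gamma\,h_{(b,b)}(x).
\end{equation}
These two formulas hold for every order, and $u_0+\dots+u_{b-1}>0$. By \eqref{row}
the hypothesis says that $A(P,\cdot)=A(R,\cdot)$ or $A(\U P,\cdot)=A(\U R,\cdot)$.
So \eqref{test1} or \eqref{test2} yields $\Theta(P)=\Theta(R)$.

\smallskip

{\it Step 2.}
Let $t\ge1$ be minimal such that the first $2t$ letters of $P$ fill the first $t$
columns. Then $k\le t$. If a word $\U W$ begins in column $j$ and contains the lower
cell of column $j-1$, then \eqref{rec} gives by induction
$$
\partial_\U^m(\U W)=(u_j+\dots+u_{j+m-1})\,\partial_\U^{m-1}W+\U\,\partial_\U^mW,
$$
where the last term is absent if $j+m-1=b$. This applies to the suffixes $\U W$ of
$P$ with $2\le j\le t$. For $j=1$ it holds up to words that begin with $\D$. Also
$\partial_\U(\D W)=\D\,\partial_\U W$. For suffixes of $P$ we conclude that
\begin{align*}
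\varphi(\D W)&=\varphi(W),&
\varphi(\U W)&=(u_j+\dots+u_b)\,\varphi(W)&&(2\le j\le t),\\
\Theta(\D W)&=0,&
\Theta(\U W)&=(u_j+\dots+u_{b-1})\,\Theta(W)+\varphi(W)&&(1\le j\le k).
\end{align*}
The suffix $W$ after the first $2t$ letters fills a rectangle, and
$A(\U^{b-t}\D^{b-t},W)=\varphi(W)A(\D^{b-t},\D^{b-t})$. So
$\varphi(W)=\prod_{j>t}h_{(1,j)}(x)$ by \eqref{row}, the hooks being taken in the
rectangle. Altogether
$$
\Theta(P)=\prod_{j=t+1}^bh_{(1,j)}(x)\cdot\sum_{i=1}^k\
\prod_{j=1}^{i-1}(u_j+\dots+u_{b-1})\prod_{j=i+1}^t(u_j+\dots+u_b).
$$
In case (I) this is $k(b-t+1)(b-1)!$, and $\Theta(R)=b!$. Hence $k$ divides $b$. In
case (II) it is $k$ if $t<b$, it is $0$ if $k<t=b$, and $\Theta(R)=1$. Hence $k=1$ or
$k=b$.
\qed

\heading{5.4. Strongly admissible orders are equivalent to line orders}

{\bf Claim 3.} A strongly admissible order $P$ on a nonempty shape $\lambda$ is
equivalent to an order that begins with an initial block.

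\smallskip

{\it Proof.}
We distinguish two cases.

\smallskip

{\it Case 1. The shape is shifted and $P$ begins with $(1,1)(1,2)(2,2)$.}
We have to show that $r\le3$. Otherwise let $s\ge4$ be the greatest even number not
exceeding $r$, and let $\mu=(s,s-1,\dots,1)$. No cell of $\lambda/\mu$ has weight
$x_0'$. The hook in $\mu$ of a cell in column $j$ meets the main diagonal in $(j,j)$
and $(j+1,j+1)$ if $j<s$, and in $(s,s)$ if $j=s$. So it contains exactly one cell of
weight $x_0'$. Thus Lemma~\ref{restrict} applies with $\xi=x_0'$, and its conclusion
contradicts Lemma~\ref{stair}.

\smallskip

{\it Case 2. All other orders.}
If $\lambda$ is ordinary and $P$ begins with $(1,1)(2,1)$, we first transpose. For a
single row there is nothing to prove. So we may assume that $r\ge2$, and that $P$
begins with $R_2$ in the ordinary case and with $R_3$ in the shifted case.

Let $\omega$ be the last cell of the second row, let $\mu$ consist of the cells less
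than or equal to $\omega$, and set $b=\lambda_2$. Then $\mu$ is the ordinary shape
$(b,b)$ or the shifted shape $(b+1,b)$. We show that $P|_\mu$ is rowwise. For $b\le2$
this follows from the way $P$ begins. Let $b\ge3$. No cell of $\lambda/\mu$ lies on
the diagonal of $\omega$, and every hook of $\mu$ contains exactly one cell of this
diagonal. By Lemma~\ref{restrict} with $\xi=x(\omega)$, the order $P|_\mu$ satisfies
the hypothesis of Lemma~\ref{two} in case (II). As $k\ge2$, we get $k=b$, as required.

Hence the cells in the first row of $\mu$ precede all cells below the first row of
$\lambda$. The other cells of the first row are independent of all cells below it, so
we may move them forward. The resulting order begins with the first row.
\qed

\medskip

We now finish the proof of Theorem~\ref{main} by induction on $n$. Let $P$ be
strongly admissible. By Claim~3 we may assume that $P=SW$ with an initial block $S$.
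Let $\mu$ be the shape of $S$ and let $\xi$ be the weight of its last cell. This
weight occurs exactly once in every hook of $\mu$. It does not occur in $\lambda/\mu$,
where for the third block we use $r\le3$. By Lemma~\ref{restrict}, $W$ is strongly
admissible on the remaining shape. So $W$ is equivalent to a line order, and
therefore $P$ is, too. The converse and the formula are contained in Claim~2.
\qed

\section{The Proof of Theorem~\ref{unique}}
\label{proof2}

The universal orders named in the theorem restrict to line orders, so they are
admissible by Theorem~\ref{main}. Conversely, let $\prec$ be an admissible universal
order. All weights are now equal to $1$. In the ordinary case we assume
$(1,2)\prec(2,1)$, which can be arranged by transposition.

\medskip

{\bf Claim 4.} The first row precedes all other cells.

\smallskip

{\it Proof.}
In the shifted case we have $(1,3)\prec(2,2)$ by Lemma~\ref{four}. Suppose that the
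first cell of the second row precedes some cell of the first row. Then $\prec$ begins
with $\U^k\D$ in the ordinary case and with $\U\,\U^k\D$ in the shifted case, for
some $k\ge2$. Restrict it to the shape $(b,b)$, respectively $(b+1,b)$, with $b=k+1$.
By case (I) of Lemma~\ref{two}, $k$ divides $k+1$. This is impossible.
\qed

\medskip

{\bf Claim 5.} The restriction of $\prec$ to the cells below the first row is again
an admissible universal order.

\smallskip

{\it Proof.}
Fix a nonempty shape $\nu$ with $m$ cells, placed directly below the first row, and
let $c$ be its last column. Let $\lambda$ consist of $\nu$ and a first row of length
$\ell\ge2c$, and let $P$ be the restriction of $\prec$ to $\lambda$. Choose a tabloid
$T$ of shape $\lambda$ uniformly at random. Let $E$ be the event that the entries
$1,\dots,c$ all lie to the right of column $c$. Its probability tends to $1$ as
$\ell\to\infty$, and it is independent of the relative order of the entries of $T$
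in $\nu$.

By Claim~4 the first row is treated last. Suppose that $E$ occurs. When the turn
comes to a cell $(1,j)$ with $j\le c$, the entries $1,\dots,c$ occupy the next $c$
cells of the row, by downward induction on $j$. The moving entry passes them and
arrives to the right of column $c$. So it stays in the first row, and the treatment
of this row does not affect $\nu$.

Consequently, for each standard tableau $Q$ of shape $\nu$, the probability that
$\sort_P(T)|_\nu=Q$ tends to $A(P|_\nu,Q)/m!$ as $\ell\to\infty$. The same holds for
the rowwise order $R$ on $\lambda$. Both $P$ and $R$ are admissible, so the two
probabilities agree for every $\ell$. Hence $A(P|_\nu,Q)=A(R|_\nu,Q)$, and by
\eqref{row} this does not depend on $Q$.
\qed

\medskip

Now apply Claims~4 and~5 repeatedly. In the shifted case $\prec$ lists the rows one
after the other. In the ordinary case it lists at each stage the first row or the
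first column of the remaining cells. Every cell is reached in this way, since
infinitely many rows or infinitely many columns are listed. This proves
Theorem~\ref{unique}.
\qed

\end{document}
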